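\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\di}{\mathrm{d}}

\newtheorem{theor}{Theorem}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{remark}[theor]{Remark}

\begin{document}

\title{Dimension bounds for Sasaki groups via one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotschick and Placini proved that in each odd dimension there is a compact Sasaki manifold whose fundamental group is not realised by any compact Sasaki manifold of larger dimension. We give a short proof using circle bundles over products of curves. The only analytic input is the Hodge theorem for compact Riemannian manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a compact K\"ahler manifold puts no upper bound on its dimension, because one can always multiply by a projective space. For Sasaki groups, the fundamental groups of compact Sasaki manifolds, the situation is different. These groups share many properties with K\"ahler groups; see Boyer and Galicki~\cite{BG}, Chen~\cite{Chen} and Kasuya~\cite{Kas}. Yet Kotschick and Placini~\cite{KP} found that a Sasaki group can bound the dimension of the Sasaki manifolds realising it. In this paper we show that such bounds can be read off from harmonic one-forms on a finite covering.

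\subsection{Sasaki groups and dimension}

Write $\Sg_d$ for the class of groups occurring as fundamental groups of compact Sasaki $d$-manifolds. Kasuya~\cite{Kas} showed that these groups are $1$-formal if $d\geq 5$, which separates the infinite groups in $\Sg_3$ from all higher dimensions. The following result, which is \cite[Theorem~1]{KP}, covers every dimension.

\begin{theor}[Kotschick--Placini]\label{t1}
For every $n\geq 1$ there is a group $\Gamma_n\in\Sg_{2n+1}$ such that $\Gamma_n\notin\Sg_{2m+1}$ for all $m>n$.
\end{theor}

The proof in~\cite{KP}, the only earlier one we know of, uses central extensions of cocompact lattices in $PU(n,1)$. These are first shown not to be K\"ahler, by means of the Eells--Sampson theorem and the Carlson--Toledo classification of harmonic maps to ball quotients. The dimension bound is then deduced using Rukimbira's deformation to a quasi-regular structure, the structure theory of the quotient orbifold, and Koll\'ar's theorem on fundamental groups of resolutions.

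We use different groups, for which none of these tools is needed. Our $\Gamma_n$ is the fundamental group of a finite quotient of a circle bundle over the $n$-th power of a curve. Any Sasaki manifold with this fundamental group has a finite covering carrying non-zero harmonic one-forms $\alpha_1,\ldots,\alpha_n$ for which
$$
\sigma=\alpha_1\wedge J\alpha_1+\ldots+\alpha_n\wedge J\alpha_n
$$
is exact, where $J$ is the transverse complex structure. In dimension $2m+1$ Stokes' theorem then gives $\sigma^m\neq 0$, so that $m\leq n$. The argument treats regular and irregular structures alike.

Our groups, like those of~\cite{KP}, come from aspherical Sasaki manifolds and are not K\"ahler. Here the latter fact is a by-product of the proof, as is a statement about direct products.

\begin{theor}\label{t2}
Let $\Gamma_n$ be the group constructed in Section~\ref{s:groups}, and let $H$ be any group. Then $\Gamma_n\times H$ is not K\"ahler, and does not belong to $\Sg_{2m+1}$ for any $m>n$.
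\end{theor}

\subsection{Relation to earlier arguments}

From~\cite{KP} we keep the idea of starting from a circle bundle over an aspherical variety and showing that a power of the transverse K\"ahler class has to vanish. What changes is the choice of group and the way that class is identified. Playing the positivity of $\alpha\wedge J\alpha$ against relations among cup products is a classical technique for K\"ahler groups, see Johnson and Rees~\cite{JR} and Carlson and Toledo~\cite{CT}. Cappelletti-Montano, De Nicola, Marrero and Yudin~\cite[Section~4]{CDMY} express the transverse K\"ahler class of a Sasaki nilmanifold through one-forms and take its top power, much as we do in Lemma~\ref{l:bound}. Lemma~\ref{l:Tachibana} is due to Tachibana~\cite{Tac}; we include a proof to keep the argument self-contained.

\subsection{Structure of the paper}

Section~\ref{s:forms} fixes conventions and contains two lemmas on one-forms. In Section~\ref{s:groups} we define $\Gamma_n$ and prove Theorem~\ref{t1}. Section~\ref{s:further}, which is not needed for that proof, deals with Theorem~\ref{t2}.

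\section{Sasaki manifolds and their harmonic one-forms}\label{s:forms}

Manifolds are closed and connected, and cohomology has real coefficients. Our reference for the definitions is~\cite{BG}.

Let $N$ be a Sasaki manifold of dimension $2m+1\geq 3$, with contact form $\eta$ and Reeb field $R$. Put $\omega=\di\eta$, and orient $N$ by $\eta\wedge\omega^m$. The local leaf spaces of $R$ are K\"ahler with K\"ahler form $\omega$. We use the metric on $N$ obtained by adding $\eta\otimes\eta$ to the transverse K\"ahler metric; the flow of $R$ is isometric.

A form $\gamma$ is \textit{basic} if $\iota_R\gamma=0$ and $\mathcal{L}_R\gamma=0$, that is, if it is locally pulled back from the leaf spaces. The transverse complex structure $J$ acts on basic one-forms, with $J\di x=\di y$ for a holomorphic coordinate $x+iy$. Basic forms of degree $2m+1$ vanish, so Stokes' theorem gives
\begin{equation}\label{Stokes}
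\int_N\eta\wedge\di\gamma=\int_N\omega\wedge\gamma=0\qquad\text{for every basic $(2m-1)$-form $\gamma$.}
\end{equation}

\begin{lem}[\cite{Tac}]\label{l:Tachibana}
If $\alpha$ is a harmonic one-form on $N$, then $\alpha$ is basic and $J\alpha$ is closed.
\end{lem}
\begin{proof}
An isometric flow fixes harmonic forms. Hence $0=\mathcal{L}_R\alpha=\di(\alpha(R))$, and $\alpha(R)$ is constant. The constant is zero because $\alpha(R)\,\eta\wedge\omega^m=\alpha\wedge\omega^m$ is exact. Thus $\alpha$ is basic.

Since $\alpha$ is closed, the basic form $\rho=\di J\alpha$ has type $(1,1)$. The form $*\alpha$ is a non-zero constant multiple of $\eta\wedge J\alpha\wedge\omega^{m-1}$, so $\di{*\alpha}=0$ says that $\rho\wedge\omega^{m-1}=0$. If $m=1$ we are done. If $m\geq 2$, write $\rho=\sum\lambda_j\,\di x_j\wedge\di y_j$ in a unitary frame at a point. Then $\sum\lambda_j=0$, and therefore
$$
m(m-1)\,\rho^2\wedge\omega^{m-2}=\Big(\sum_{j\neq k}\lambda_j\lambda_k\Big)\,\omega^m=-|\rho|^2\,\omega^m \ .
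$$
As $\rho^2\wedge\omega^{m-2}=\di(J\alpha\wedge\rho\wedge\omega^{m-2})$, it follows from~\eqref{Stokes} that $\rho=0$.
\end{proof}

The next lemma is the source of the dimension bound.

\begin{lem}\label{l:bound}
Let $\alpha_1,\ldots,\alpha_n$ be basic one-forms on $N$, not all zero. If $\sigma=\sum\alpha_j\wedge J\alpha_j$ is exact on $N$, then $m\leq n$.
\end{lem}
\begin{proof}
By the Hodge theorem there is a unique coexact $\beta$ with $\di\beta=\sigma$. The Reeb flow preserves $\sigma$ and the metric, so it preserves $\beta$. Hence $\di(\beta(R))=-\iota_R\sigma=0$, so that $c=\beta(R)$ is constant and $\gamma=\beta-c\eta$ is basic. Substituting $\sigma=c\,\omega+\di\gamma$ and using~\eqref{Stokes} we find
$$
\int_N\eta\wedge\sigma^k\wedge\omega^{m-k}=c^k\int_N\eta\wedge\omega^m\qquad\text{for }1\leq k\leq m \ .
$$
Pointwise we have $m\,\sigma\wedge\omega^{m-1}=\big(\sum|\alpha_j|^2\big)\,\omega^m$, so the case $k=1$ gives $c>0$. The case $k=m$ then gives $\sigma^m\neq 0$. But $\sigma$ is a sum of $n$ decomposable two-forms, whence $\sigma^{n+1}=0$.
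\end{proof}

\section{Sasaki groups from products of curves}\label{s:groups}

In this section we construct groups which force the hypothesis of Lemma~\ref{l:bound} to hold on a finite covering.

\subsection{A circle bundle with symmetries}

Let $\Sigma$ be a complex curve of genus $2$, and $L$ a Hermitian holomorphic line bundle of positive curvature on $\Sigma$. Let $q\colon C\lra\Sigma$ be a connected unramified double covering, with deck involution $s$. For $n\geq 1$ denote the projections $C^n\lra C$ by $p_1,\ldots,p_n$, and let $\pi\colon P\lra C^n$ be the unit circle bundle of
$$
E=p_1^*q^*L\otimes\ldots\otimes p_n^*q^*L \ .
$$
The curvature of $E$ defines a K\"ahler form on $C^n$. So $P$ is a Sasaki $(2n+1)$-manifold by the Boothby--Wang construction~\cite{BW,BG}, with contact form given by the Chern connection. This structure is invariant under all holomorphic isometries of $E$ covering automorphisms of $C^n$.

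The fibre of $E$ over $x=(x_1,\ldots,x_n)$ is $L_{q(x_1)}\otimes\ldots\otimes L_{q(x_n)}$. With $\zeta=\exp(2\pi i/n)$, we define such isometries $s_1,\ldots,s_n$ and $t$ by
\begin{align*}
s_j(x;\,v)&=(x_1,\ldots,s(x_j),\ldots,x_n;\ v) \ ,\\
t(x;\,v_1\otimes\ldots\otimes v_n)&=(x_2,\ldots,x_n,x_1;\ \zeta\, v_2\otimes\ldots\otimes v_n\otimes v_1) \ .
\end{align*}
The $s_j$ are commuting involutions, conjugation by $t$ permutes them cyclically, and $t^n$ is the identity. Thus $G=\Z_2^n\rtimes\Z_n$ acts on $P$ by Sasaki automorphisms.

This action is free. Indeed, suppose that $at^k$ fixes a point over $x$, where $a\in\Z_2^n$ and $0\leq k<n$. Then $q(x_{j+k})=q(x_j)$ for all $j$ modulo $n$, so we can choose unit vectors $v_j\in L_{q(x_j)}$ with $v_{j+k}=v_j$. Evaluating on $v_1\otimes\ldots\otimes v_n$ shows that $at^k$ acts on the fibre over $x$ as multiplication by $\zeta^k$. Hence $k=0$, and then $a$ is trivial because $s$ has no fixed points.

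The quotient $M=P/G$ is therefore a Sasaki manifold, and we set
$$
\Gamma_n=\pi_1(M)\in\Sg_{2n+1} \ .
$$
Since $C^n$ is aspherical, so are $P$ and $M$. We call a form or cohomology class on a $G$-manifold \textit{odd} if $s_1^*$ multiplies it by $-1$.

\begin{lem}\label{l:odd}
There is a non-zero odd class in $H^1(P)$, and any two odd classes $u,w\in H^1(P)$ satisfy
$$
\sum_{k=0}^{n-1}(t^k)^*(u\cup w)=0 \ .
$$
\end{lem}
\begin{proof}
The Euler class of $P$ is $e=e_1+\ldots+e_n\neq 0$, where $e_j=p_j^*c_1(q^*L)$. By the Gysin sequence $\pi^*e=0$, and $\pi^*$ identifies $H^1(P)$ with $H^1(C^n)=\bigoplus p_j^*H^1(C)$. The involution $s_1$ acts through $s$ on the first summand, and trivially on the others. So all odd classes come from the first factor. Non-zero ones exist because the $s$-invariant part of $H^1(C)$ is $H^1(\Sigma)$, and $b_1(C)=6>4=b_1(\Sigma)$.

As $c_1(q^*L)$ spans $H^2(C)$, we have $u\cup w=\lambda\,\pi^*e_1$ for some real number $\lambda$. Since $(t^k)^*\pi^*e_1=\pi^*e_{k+1}$, the sum in question is $\lambda\,\pi^*e=0$.
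\end{proof}

\subsection{The dimension bound}\label{ss:proof}

We can now prove Theorem~\ref{t1}. Let $N$ be a Sasaki manifold of dimension $2m+1\geq 3$ with $\pi_1(N)\cong\Gamma_n$. Since $M$ is aspherical, this isomorphism is induced by a map $N\lra M$. Pulling back $P\lra M$ gives a connected $G$-covering $\hat N\lra N$ and a $G$-equivariant map $f\colon\hat N\lra P$. The map $f$ is an isomorphism on $\pi_1$, hence on $H^1$. In particular $f^*$ identifies the odd classes in degree one, and so Lemma~\ref{l:odd} holds with $\hat N$ in place of $P$.

Lift the Sasaki structure of $N$ to $\hat N$. Then $G$ acts by isometries commuting with $J$. Let $\alpha$ be the harmonic representative of a non-zero odd class in $H^1(\hat N)$. By uniqueness of harmonic representatives, $\alpha$ is odd. By Lemma~\ref{l:Tachibana} it is basic, and the odd form $J\alpha$ is closed. Put $\alpha_{k+1}=(t^k)^*\alpha$ for $0\leq k<n$. Lemma~\ref{l:odd}, applied to $u=[\alpha]$ and $w=[J\alpha]$, says that
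$$
\sigma=\sum_{j=1}^{n}\alpha_j\wedge J\alpha_j=\sum_{k=0}^{n-1}(t^k)^*(\alpha\wedge J\alpha)
$$
is exact. Lemma~\ref{l:bound}, applied to $\hat N$, gives $m\leq n$. This proves Theorem~\ref{t1}.\qed

\begin{remark}
Positivity of the line bundle and asphericity of the base would not suffice by themselves. Campana~\cite{Cam} showed that some Heisenberg lattices, which arise from positive line bundles over Abelian varieties, are projective groups, and these lie in $\Sg_d$ for every odd $d\geq 5$ by~\cite[Theorem~3]{KP}. In our examples the symmetries control the unknown complex structure $J$. The involutions make it preserve a plane in the first cohomology of each factor, and $t$ makes it orient all these planes in the same way.
\end{remark}

\begin{remark}
If the circle is counted as a Sasaki manifold, then Theorem~\ref{t1} also holds for $n=0$ with $\Gamma_0=\Z$, since in higher dimensions the first Betti number of a Sasaki manifold is even~\cite{Tac,BG}.
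\end{remark}

\section{Further properties of the examples}\label{s:further}

We turn to Theorem~\ref{t2}. Let $N$ be a Sasaki or K\"ahler manifold with $\pi_1(N)=\Gamma_n\times H$, and define $f\colon\hat N\lra P$ as before, starting from a map $N\lra M$ which induces the projection to $\Gamma_n$. Then $\pi_1(\hat N)=\pi_1(P)\times H$ and
$$
H^1(\hat N)=H^1(P)\oplus H^1(H) \ .
$$
The action of $G$ is induced by conjugation with elements of $\Gamma_n$, so it is trivial on the second summand. Thus $f^*$ still identifies the odd classes, and Lemma~\ref{l:odd} still holds for $\hat N$.

In the Sasaki case the rest of Subsection~\ref{ss:proof} applies unchanged. In the K\"ahler case $J$ preserves harmonic one-forms, so the same construction yields an exact form $\sigma=\sum\alpha_j\wedge J\alpha_j$ with $\alpha_j\neq 0$. If $\omega$ is the K\"ahler form and $m$ the complex dimension, then
$$
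0=m\int_{\hat N}\sigma\wedge\omega^{m-1}=\int_{\hat N}\Big(\sum|\alpha_j|^2\Big)\,\omega^m>0 \ ,
$$
which is absurd. This proves Theorem~\ref{t2}.\qed

\medskip

That a product of Sasaki groups need not be Sasaki is deduced in~\cite{KP} from Kasuya's $1$-formality theorem. It also follows from Theorem~\ref{t2}.

\begin{cor}
The group $\Gamma_1\times\Gamma_1$ is not Sasaki.
\end{cor}
\begin{proof}
By Theorem~\ref{t2} only dimension $3$ has to be excluded. A closed oriented $3$-manifold $N$ satisfies $b_2(\pi_1(N))\leq b_2(N)=b_1(N)$. On the other hand $b_1(\Gamma_1)=b_2(\Gamma_1)=4$, since for $n=1$ the manifold $M$ is the unit circle bundle of $L$. Hence $\Gamma_1\times\Gamma_1$ has $b_1=8$ and $b_2=24$.
\end{proof}

\end{document}
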